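\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NTP}{\operatorname{NTP}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\NIP}{\operatorname{NIP}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\C}{\mathfrak{C}}

\title{Artin-Schreier extensions of fields with $\mathrm{NTP}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernikov, Kaplan and Simon proved that a field definable in an $\NTP_2$
theory has only finitely many Artin-Schreier extensions. We give a short proof
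which uses neither algebraic groups nor a chain condition. From infinitely many
such extensions we write down arrays witnessing $\TP_2$, and the consistency of
their paths comes down to the invertibility of a Vandermonde matrix. The same
computation applies to type-definable fields, both in $\NTP_2$ and in
$n$-dependent theories.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's class of $\NTP_2$ theories \cite{Sh} contains all simple and all
$\NIP$ theories (see \cite{Che} for a systematic treatment). Kaplan, Scanlon and
Wagner \cite{KSW} showed that a simple field has finitely many Artin-Schreier
extensions, and that an infinite $\NIP$ field has none. The subject of this note
is the following theorem, which covers the larger class.

\begin{fact}\label{fac:CKS}
\cite[Theorem 3.1]{CKS} An infinite field of characteristic $p>0$ which is
definable in an $\NTP_2$ theory has only finitely many Artin-Schreier
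extensions.
\end{fact}

Write $\wp(x)=x^p-x$. The proof in \cite{CKS} has two halves. The first is a
chain condition for uniformly definable normal subgroups, which is applied to
the groups $a\cdot\wp(K)$. The second, taken from \cite{KSW}, concerns the
algebraic group
\[
G_{\bar a}=\{(t,x_0,\dots,x_{n-1}) : t=a_i\cdot\wp(x_i)\text{ for all }i<n\},
\]
where $\bar a$ is an algebraically independent tuple from the largest perfect
subfield of a saturated model. One proves that $G_{\bar a}$ is connected,
deduces from the structure theory of unipotent groups that it is isomorphic to
the additive group, and identifies the projection omitting a coordinate with
$\wp$.

The second half has been revisited several times. Hempel \cite{Hem} weakened the
assumption on $\bar a$, and Bays \cite[Appendix A]{CH} computed the isomorphism
explicitly by means of a Moore matrix. In the $\NIP$ setting, Johnson
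\cite[Section 3.1]{Joh1}, \cite[Section 4]{Joh2} replaced $G_{\bar a}$ by the
system of additive polynomials $\prod_{v\in V}(x-v)$, with $V$ ranging over the
subgroups of a finite subgroup of $(K,+)$. Each of these arguments builds a
system of compatible Artin-Schreier covers and plays it against a chain
condition. Boissonneau \cite{Boi} extracted from the original argument a
specific formula with $\TP_2$, namely $\exists w\,(x+z=y\cdot\wp(w))$.

But how much of this is needed in order to find a $\TP_2$ array? We show that the
covers and the chain condition can both be dropped. It is enough to solve finite
systems of congruences $s^ix\equiv c_i$ modulo $\wp(K)$ for a suitable $s$.
Since $y^p\equiv y$, a substitution turns such a system into a system of linear
equations.

In Section \ref{sec:CRT} we carry out this substitution, and in Section
\ref{sec:fields} we deduce Fact \ref{fac:CKS}. These two sections make up the
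whole proof, and apart from compactness they rely on no result from the
literature. Sections \ref{sec:type} and \ref{sec:remarks} contain further
applications of the same computation, to type-definable fields, local rings and
difference fields.

\subsection*{Preliminaries}

We write $\C$ for a monster model of a complete theory $T$. Formulas may have
parameters, and variables may be finite tuples.

\begin{defn}
A formula $\varphi(x;y)$ has $\TP_2$ if for some $k<\omega$ and some array
$(b_{i,j})_{i,j<\omega}$ in $\C$:
\begin{itemize}
\item every \emph{row} $\{\varphi(x;b_{i,j}):j<\omega\}$ is $k$-inconsistent,
\item every \emph{path} $\{\varphi(x;b_{i,f(i)}):i<\omega\}$, where
$f:\omega\to\omega$, is consistent.
\end{itemize}
The theory $T$ is $\NTP_2$ if there is no such formula.
\end{defn}

By compactness, $\varphi$ has $\TP_2$ as soon as there are such arrays with
$k=2$ and with an arbitrarily large finite number of rows.

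For a field $K$ of characteristic $p>0$, the map $\wp$ is additive with kernel
$\Ff_p$. Given $a,b\in K$, we write $a\equiv b$ if $a-b\in\wp(K)$. This relation
respects sums, and $y^p\equiv y$ by definition. Hence
\begin{equation}\label{eq:frob}
y^{p^e}\equiv y\qquad\text{for all }y\in K\text{ and }e<\omega.
\end{equation}

An \emph{Artin-Schreier extension} of $K$ is a field $K(\alpha)$, inside a fixed
algebraic closure, with $\alpha\notin K$ and $\wp(\alpha)\in K$. It is
determined by the class of $\wp(\alpha)$ modulo $\wp(K)$: if
$\wp(\alpha)-\wp(\beta)=\wp(w)$ with $w\in K$, then $\alpha-\beta-w\in\Ff_p$, so
$K(\alpha)=K(\beta)$. Thus the number of Artin-Schreier extensions is at most
the index $[K:\wp(K)]$, and there are none when $\wp(K)=K$.

\section{Congruences modulo $\wp(K)$}\label{sec:CRT}

\begin{lem}\label{lem:CRT}
Let $K$ be an infinite field of characteristic $p>0$ and let $m<\omega$. Then
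there is some $s\in K$ such that for all $c_0,\dots,c_m\in K$ the system
\[
s^ix\equiv c_i\qquad(0\le i\le m)
\]
has a solution $x\in K$.
\end{lem}

\begin{proof}
Choose $t\in K^\times$ such that $t,t^p,\dots,t^{p^m}$ are pairwise distinct.
This excludes only the roots of finitely many non-zero polynomials. Put
$s=t^{p^m}$. The Vandermonde matrix $\bigl((t^{p^j})^i\bigr)_{i,j\le m}$ is
invertible, so given $c_0,\dots,c_m$ there are $y_0,\dots,y_m\in K$ with
$\sum_{j\le m}t^{ip^j}y_j=c_i$ for all $i\le m$. Let
$x=\sum_{j\le m}y_j^{p^{m-j}}$. By \eqref{eq:frob},
\[
s^ix=\sum_{j\le m}\bigl(t^{ip^j}y_j\bigr)^{p^{m-j}}
\equiv\sum_{j\le m}t^{ip^j}y_j=c_i.\qedhere
\]
\end{proof}

\begin{rem}
The matrix above is the Moore matrix of $1,t,\dots,t^m$, so among the earlier
arguments the computation of Bays \cite[Appendix A]{CH} is the closest to ours.
He uses a Moore matrix to parametrize $G_{\bar a}$. We only need one solution
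modulo $\wp(K)$, so there is no isomorphism to construct or to verify. Taking
powers of a single element makes the determinant a Vandermonde determinant, and
taking $s$ to be a $p^m$-th power makes a perfect subfield unnecessary. The
congruence \eqref{eq:frob} is standard, and is used for instance in the treatment
of simple fields in \cite[Section 3]{KSW}.
\end{rem}

\section{Fields with $\NTP_2$}\label{sec:fields}

The formula in the next proof is the one from \cite{Boi}, up to a change of
parameters.

\begin{thm}\label{thm:main}
Let $K$ be an infinite field of characteristic $p>0$, definable in a model of an
$\NTP_2$ theory. Then $[K:\wp(K)]$ is finite. In particular, $K$ has only
finitely many Artin-Schreier extensions.
\end{thm}

\begin{proof}
Suppose that $(c_j)_{j<\omega}$ are pairwise incongruent elements of $K$. Let
$\varphi(x;y,z)$ be the formula
\[
x,y,z\in K\ \wedge\ \exists w\in K\,(yx-z=w^p-w),
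\]
which says that $yx\equiv z$. Given $m<\omega$, take $s$ as in Lemma
\ref{lem:CRT} and consider the array $(s^i,c_j)_{i\le m,\,j<\omega}$. We have:
\begin{itemize}
\item Each row $\{\varphi(x;s^i,c_j):j<\omega\}$ is $2$-inconsistent, since
$s^ix$ cannot be congruent to two different $c_j$.
\item Each path $\{\varphi(x;s^i,c_{f(i)}):i\le m\}$ is consistent, by Lemma
\ref{lem:CRT}.
\end{itemize}
As $m$ was arbitrary, $\varphi$ has $\TP_2$, a contradiction.
\end{proof}

This proves Fact \ref{fac:CKS}. We also recover its application in
\cite[Corollary 3.3]{CKS}.

\begin{cor}
The field $K=\Ff_p((u))$ has $\TP_2$.
\end{cor}

\begin{proof}
Let $v$ be the $u$-adic valuation. If $v(\wp(w))<0$, then $v(w)<0$ and
$v(\wp(w))=p\cdot v(w)$. The difference of two distinct elements of
$\{u^{-(pj+1)}:j<\omega\}$ has negative valuation prime to $p$. So these
elements are pairwise incongruent, and Theorem \ref{thm:main} applies.
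\end{proof}

\section{Type-definable fields}\label{sec:type}

Lemma \ref{lem:CRT} is purely algebraic, so it is equally available for
type-definable fields. It also produces the patterns forbidden by
$n$-dependence.

\begin{defn}
Let $n\ge1$. A theory is \emph{$n$-dependent} if there is no formula
$\varphi(x;y_0,\dots,y_{n-1})$ with tuples $(b_{k,l})_{k<n,\,l<\omega}$ such
that for every $S\subseteq\omega^n$ some $x_S$ satisfies
\[
\models\varphi(x_S;b_{0,l_0},\dots,b_{n-1,l_{n-1}})
\iff(l_0,\dots,l_{n-1})\in S.
\]
For $n=1$ this is $\NIP$.
\end{defn}

As usual, the operations of a type-definable field are restrictions of definable
functions. We take these functions to be total on the ambient sort.

\begin{thm}\label{thm:type}
Let $\lambda$ be a small infinite cardinal, and let $K$ be an infinite field of
characteristic $p>0$, type-definable in $\C$ by at most $\lambda$ formulas.
\begin{enumerate}
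\item If $T$ is $\NTP_2$, then $K$ has at most $2^\lambda$ Artin-Schreier
extensions.
\item If $T$ is $n$-dependent for some $n$, then $K$ has no Artin-Schreier
extensions.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\{(u,z)\in K^2:u\equiv z\}$ is a projection of a type-definable set.
By saturation it is defined by a partial type $\pi(u,z)$ of size at most
$\lambda$, which we may take to be closed under conjunction. If $c,c'\in K$ are
incongruent, then $\pi(u,c)\cup\pi(u,c')$ is inconsistent. So some
$\theta\in\pi$ \emph{separates} $c$ and $c'$, meaning that
$\theta(u,c)\wedge\theta(u,c')$ is inconsistent.

(1) Otherwise there are $(2^\lambda)^+$ pairwise incongruent elements in $K$.
Colour each pair of them by a formula of $\pi$ separating it. By the
Erd\H{o}s-Rado theorem $(2^\lambda)^+\to(\lambda^+)^2_\lambda$ \cite{ER}, there
are $(c_j)_{j<\omega}$ which are pairwise separated by a single $\theta\in\pi$.
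Let $\varphi(x;y,z)=\theta(y\cdot x,z)$. In the arrays
$(s^i,c_j)_{i\le m,\,j<\omega}$ the rows are $2$-inconsistent by the choice of
$\theta$, and the paths are consistent by Lemma \ref{lem:CRT}. So $\varphi$ has
$\TP_2$, a contradiction.

(2) Suppose that $c\in K\setminus\wp(K)$, and let $\theta\in\pi$ separate $0$
and $c$. For $u\in K$, the formula $\theta(u,0)$ is then true if $u\equiv0$ and
false if $u\equiv c$. Fix $r\ge2$, take $s$ as in Lemma \ref{lem:CRT} for
$m=r^n-1$, and put $b_{k,l}=s^{lr^k}$ for $k<n$ and $l<r$. For
$\bar l\in\{0,\dots,r-1\}^n$ we have
\[
b_{0,l_0}\cdots b_{n-1,l_{n-1}}=s^{i(\bar l)},\qquad\text{where }
i(\bar l)=\sum_{k<n}l_kr^k,
\]
and $\bar l\mapsto i(\bar l)$ is a bijection onto $\{0,\dots,m\}$. Hence for
every $S\subseteq\{0,\dots,r-1\}^n$ there is $x_S\in K$ with
$s^{i(\bar l)}x_S\equiv0$ for $\bar l\in S$ and $s^{i(\bar l)}x_S\equiv c$ for
$\bar l\notin S$. As $r$ was arbitrary, by compactness the formula
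$\theta(y_0\cdots y_{n-1}\cdot x,0)$ contradicts $n$-dependence.
\end{proof}

\begin{rem}
For simple theories, the boundedness in (1) is proved in \cite[Section 3]{KSW}.
Part (2) is due to Kaplan, Scanlon and Wagner \cite{KSW} for definable fields
and $n=1$, to Hempel \cite[Theorem 6.3]{Hem} for definable fields and any $n$,
and to Johnson \cite{Joh2} for type-definable fields and $n=1$.
\end{rem}

\section{Further remarks}\label{sec:remarks}

\subsection{Local rings}

The proof of Lemma \ref{lem:CRT} works in any commutative $\Ff_p$-algebra $R$
containing an element $t$ such that $t^{p^j}-t^{p^k}$ is a unit for all
$j<k\le m$, because the Vandermonde determinant is then a unit. If $R$ is local
with infinite residue field, we get such a $t$ by lifting a suitable residue. The
arguments above then show that $[R:\wp(R)]$ is finite if $R$ is $\NTP_2$, and
that $\wp(R)=R$ if $R$ is $\NIP$. For domains the latter statement is
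\cite[Theorem 3.4]{Joh1}.

\subsection{Other endomorphisms}

The Frobenius map can be replaced by any endomorphism $\sigma$ of a field $K$,
of any characteristic, such that no positive power of $\sigma$ is the identity.
Indeed, choose $t$ with $\sigma^{m!}(t)\ne t$. As $\sigma$ is injective, the
elements $t,\sigma(t),\dots,\sigma^m(t)$ are pairwise distinct. Solve
$\sum_{j\le m}\sigma^j(t)^iy_j=c_i$ for $i\le m$, and put $s=\sigma^m(t)$ and
$x=\sum_{j\le m}\sigma^{m-j}(y_j)$. Then
$s^ix=\sum_{j\le m}\sigma^{m-j}(\sigma^j(t)^iy_j)$ is congruent to $c_i$ modulo
$(\sigma-\id)(K)$. As in Theorem \ref{thm:main}, it follows that
$(\sigma-\id)(K)$ has finite index in $K$ whenever $(K,\sigma)$ is $\NTP_2$. See
Milliet \cite[Section 5]{Mil} for earlier results of this kind on difference
fields.

\begin{thebibliography}{KSW}

\bibitem[Boi]{Boi}
B.~Boissonneau, \emph{Artin-Schreier extensions and combinatorial complexity in
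henselian valued fields}, arXiv:2108.12678.

\bibitem[Che]{Che}
A.~Chernikov, \emph{Theories without the tree property of the second kind},
Ann. Pure Appl. Logic \textbf{165} (2014), 695--723.

\bibitem[CH]{CH}
A.~Chernikov and N.~Hempel, \emph{On $n$-dependent groups and fields II}, with
an appendix by M.~Bays, Forum Math. Sigma \textbf{9} (2021); arXiv:1912.02385.

\bibitem[CKS]{CKS}
A.~Chernikov, I.~Kaplan and P.~Simon, \emph{Groups and fields with
$\mathrm{NTP}_2$}, Proc. Amer. Math. Soc. \textbf{143} (2015), 395--406;
arXiv:1212.6213.

\bibitem[ER]{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull.
Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem[Hem]{Hem}
N.~Hempel, \emph{On $n$-dependent groups and fields}, Math. Log. Q. \textbf{62}
(2016), 215--224; arXiv:1401.4880.

\bibitem[Joh1]{Joh1}
W.~Johnson, \emph{Henselianity in NIP $\mathbb{F}_p$-algebras},
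arXiv:2111.02095.

\bibitem[Joh2]{Joh2}
W.~Johnson, \emph{Type-definable NIP fields are Artin-Schreier closed}, Fund.
Math. \textbf{260} (2023), 251--261.

\bibitem[KSW]{KSW}
I.~Kaplan, T.~Scanlon and F.~O.~Wagner, \emph{Artin-Schreier extensions in NIP
and simple fields}, Israel J. Math. \textbf{185} (2011), 141--153.

\bibitem[Mil]{Mil}
C.~Milliet, \emph{NIP, and $\mathrm{NTP}_2$ division rings of prime
characteristic}, arXiv:1903.00442.

\bibitem[Sh]{Sh}
S.~Shelah, \emph{Simple unstable theories}, Ann. Math. Logic \textbf{19}
(1980), 177--203.

\end{thebibliography}

\end{document}
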